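\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\k{\Bbbk}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\bbZ{\mathbb Z}
\def\calA{\mathcal A}
\def\calD{\mathcal D}
\def\calE{\mathcal E}
\def\calS{\mathcal S}
\def\calT{\mathcal T}
\def\m{\mathfrak m}
\def\Kb{\mathcal K^{\mathrm b}}
\def\Pd{P_{\bullet}}
\def\Pu{P^{\bullet}}
\def\Lten{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
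\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\prj}{prj}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[The converse of the covering theorem]{The converse of the covering theorem for derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an action of a group $G$ on a $\k$-linear category $R$, Asashiba proved that each $G$-stable tilting subcategory $E$ yields a category $E/G$ derived equivalent to $R/G$. We study when these categories exhaust the derived equivalence class of $R/G$ up to Morita equivalence. For $G\ne1$ we prove that this happens for all $R$ if and only if $G$ is a locally finite $p$-group with $p$ nilpotent in $\k$. When the perfect complexes over $R$ form a Krull--Schmidt category, we also prove the converse for noetherian categories and poly-$\bbZ$ groups, and for $\bbZ^r$-graded algebras that are PI or of subexponential growth. The action need not be locally bounded. The growth bound is optimal: for each $\theta>1$ the converse fails for a connected graded algebra $A$ with $\dim A_n\le\theta^n$.
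\end{abstract}

\maketitle

\section*{Introduction}

We fix a nonzero commutative ring $\k$ and a group $G$. Categories, functors, algebras and equivalences are $\k$-linear, and a $G$-\emph{category} is a small category $R$ on which $G$ acts by automorphisms. We follow \cite{Asa11} for the orbit category $R/G$, the canonical functor $P\colon R\to R/G$, its pushdown $\Pd$ and pullup $\Pu$, and the smash product $A\#G$ of a $G$-graded category $A$.

\subsection*{Covering technique for derived equivalences}
Let us say that a category $B$ is \emph{obtained from} $R$ if it is Morita equivalent to $E/G$ for some $G$-stable tilting subcategory $E$ for $R$. Asashiba's fundamental theorem \cite[Theorems 4.7 and 4.11]{Asa11} gives the implication $\Leftarrow$ in the statement
\begin{equation}\tag{C}\label{C}
\text{$B$ is derived equivalent to $R/G$}\iff\text{$B$ is obtained from $R$}.
\end{equation}
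It needs none of the finiteness conditions of classical covering theory, and it was later extended to Grothendieck constructions \cite{Asa13} and to dg categories \cite{AP}. The purpose of this paper is to strengthen the theorem to the equivalence \eqref{C}. Whenever \eqref{C} holds, the whole derived equivalence class of $R/G$ can be computed on the covering.

\subsection*{The finite-dimensional case}
The closest earlier results concern finite-dimensional algebras over a field. Huisgen-Zimmermann and Saor\'{\i}n \cite{HS} and Rouquier \cite{Ro} showed that the identity component of the outer automorphism group is a derived invariant, and this allows one to transfer $\bbZ$-gradings \cite{Ro}. An argument of Crawley-Boevey, applied to tilting modules by Le~Meur \cite{LM}, lifts rigid modules when $G=\bbZ$ in characteristic $0$ and when $G=\bbZ/p$ in characteristic $p$. Paquette, Prasad and Wehlau \cite{PPW} treat finitely generated free groups. For finite $G$ the tilting complexes coming from $R$ were characterized by Kimura, Koshio, Kozakai, Minamoto and Mizuno \cite{KKKMM} through tensor products with $G$-modules; see also \cite{CCR}. We use the same twisted tensor product.

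In infinite dimension rigid objects need not lift. For instance, let $A$ be the first Weyl algebra in characteristic $0$, with $\deg x=1$ and $\deg\partial=-1$. The module $A/(1-x)A$ has no self-extensions. It is not a summand of a graded module, because $1-x$ acts injectively on every graded module.

\subsection*{Arbitrary categories}
Our first result settles the problem in the generality of \cite{Asa11}. For $G\ne1$, \emph{the statement \eqref{C} holds for all $R$ and $B$ if and only if $G$ is a locally finite $p$-group for a prime $p$ that is nilpotent in $\k$} (Theorem \ref{classification}). If $G$ is not locally finite, then \eqref{C} fails even for a free and locally bounded action such that $R/G$ is given by an order over a plane curve.

\subsection*{Infinite groups}
Assume now that $\Kb(\prj R)$ is a Krull--Schmidt category, as it is when $R$ has finite-dimensional morphism spaces over a field. The morphism spaces of $R/G$ may still be infinite-dimensional. We prove \eqref{C} in the following cases, in both of which $p$-torsion is also allowed in characteristic $p$:
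\begin{enumerate}
\item $G$ is locally poly-$\bbZ$ and $B$ is left or right noetherian (Theorem \ref{noetherian});
\item $\k$ is a field, $G=\bbZ^r$, and $R=A\#G$ for an algebra $A$ that is PI or has subexponential growth; here $B$ is arbitrary (Theorem \ref{growth}).
\end{enumerate}
The orders mentioned above show that the Krull--Schmidt assumption is needed. Theorem \ref{exponential} shows that the noetherian assumption in (1) is needed, and that no exponential growth rate can be allowed in (2). Our condition on $G$ is necessary among locally nilpotent groups. We do not know whether these two theorems extend to groups such as nonabelian free groups.

\subsection*{Contents}
Section 1 reduces \eqref{C} to a property of the functor $\Pd\Pu$. In section 2 we establish this property one cyclic factor at a time and treat noetherian categories. Section 3 contains the classification of groups. In section 4 we deal with subexponential growth by means of length functions, and section 5 gives the example of exponential growth.

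We write $\calD(R)$ for the derived category of right $R$-modules, and $\per R:=\Kb(\prj R)$ for its subcategory of compact objects. By $\add X$ (resp.\ $\Add X$) we denote the class of summands of finite (resp.\ arbitrary) direct sums of objects of $X$. A complex is called bounded if its cohomology is.

\section{Liftable tilting subcategories}

In this section $R$ is any $G$-category. A small full subcategory $E$ of $\per R$ is a \emph{tilting subcategory} if $\Hom(U,V[i])=0$ for all $U,V\in E$ and $i\ne0$, and $\thick E=\per R$. By Rickard \cite{Ric1} and Keller \cite{Ke}, a small category is derived equivalent to $R$ if and only if it is equivalent to a tilting subcategory for $R$. Flatness over $\k$ is not needed here, since the dg category on the objects of $E$ is joined to $E$ by two quasi-equivalences through its truncation $\tau^{\le0}$.

We use the following facts from \cite[Theorems 2.9, 4.3, 4.4]{Asa11} and their proofs. The adjoint functors $\Pd\dashv\Pu$ are exact and preserve direct sums. We have $\Pd({}^\al X)\cong\Pd X$ and $\Pu\Pd X\cong\bigoplus_{\al\in G}{}^\al X$. For $U,V\in\per R$,
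\begin{equation}\label{precov}
\Hom(\Pd U,\Pd V)\cong\bigoplus_{\al\in G}\Hom({}^\al U,V),
\end{equation}
and $E/G\simeq\Pd E$ for each $G$-stable full subcategory $E$ of $\per R$.

\begin{dfn}
An object $T\in\per R/G$ is \emph{liftable} if $\add T=\add\Pd U$ for some $U\in\per R$. A tilting subcategory $\calT$ for $R/G$ is \emph{liftable} if $\add\calT=\add\Pd E$ for some $G$-stable tilting subcategory $E$ for $R$.
\end{dfn}

A liftable tilting subcategory is Morita equivalent to $E/G$, and hence is obtained from $R$.

\begin{lem}\label{objects}
Let $\calT$ be a tilting subcategory for $R/G$. If each object of $\calT$ is a summand of a liftable object of $\add\calT$, then $\calT$ is liftable.
\end{lem}

\begin{proof}
Let $E$ be a small $G$-stable full subcategory whose objects are, up to isomorphism, the $U\in\per R$ with $\Pd U\in\add\calT$. Then $\add\Pd E=\add\calT$, and \eqref{precov} gives $\Hom(U,V[i])=0$ for $U,V\in E$ and $i\neq0$. Each $X\in\per R$ is a summand of $\Pu\Pd X\in\thick(\Pu\Pd E)$, so it lies in the localizing subcategory generated by $E$. Being compact, it lies in $\thick E$ by \cite[Lemma 2.2]{Ne}.
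\end{proof}

Set $\Phi:=\Pd\Pu$. For an $R/G$-module $M$, the canonical isomorphisms $x\cong\al x$ in $R/G$ identify $\Phi M$ with the module given by
\begin{equation}\label{Phi}
(\Phi M)(x)=M(x)\otimes\k G,\qquad (m\otimes\al)f=mf\otimes\al\be\quad(\deg f=\be).
\end{equation}
Left multiplication on $\k G$ gives an action of $G$ on $\Phi$ by natural automorphisms, and the augmentation gives a natural map $\pi\colon\Phi M\to M$. If $M$ is a pushdown, then it is graded, and $m\otimes\al\mapsto m\otimes\al\deg(m)$ defines a natural $G$-equivariant isomorphism
\begin{equation}\label{untwist}
M\otimes\k G\cong\Phi M,
\end{equation}
where the left hand side is an ordinary direct sum of copies of $M$. The same holds for complexes.

\begin{dfn}
An object of $\calD(R)$ is \emph{pure projective} if it lies in $\Add(\per R)$.
\end{dfn}

\begin{lem}\label{pure}
Let $N\in\calD(R/G)$ be bounded and pure projective. If $N\in\Add\Phi N$, then $\Pu N$ and $\Phi N$ are pure projective.
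\end{lem}

\begin{proof}
By assumption $N$ is a summand of $\Pd X$ for a right bounded complex $X$ of direct sums of representable modules. Such an $X$ is the directed union of its subcomplexes consisting of finitely many of these summands. Hence each morphism from a compact object to $\Pd X$ factors through $\Pd U$ for some $U\in\per R$. The same then holds for morphisms from compact objects to $N$. Since $N$ is pure projective, its identity factors through a sum $\bigoplus_j\Pd U_j$ with $U_j\in\per R$. Thus $\Pu N$ is a summand of $\bigoplus_{j,\al}{}^\al U_j$. Applying $\Pd$ gives the assertion for $\Phi N$.
\end{proof}

\begin{prp}\label{criterion}
Assume that $G$ is finite or that $\per R$ is Krull--Schmidt. Then each $T\in\per R/G$ with $\Add\Phi T=\Add T$ is liftable.
\end{prp}

\begin{proof}
We first show that $\Pu T\cong\bigoplus_jU_j$ with $U_j\in\per R$. If $G$ is finite, then $\Pu T$ is itself compact. In the other case Lemma \ref{pure} shows that $\Pu T$ is a summand of a direct sum of compact objects with local endomorphism rings. The functor $X\mapsto\Hom(-,X)|_{\per R}$ preserves direct sums, is fully faithful on pure projectives, and sends compact objects to cyclic modules. By the Crawley--J\'onsson--Warfield theorem \cite{Wa}, a summand of a direct sum of countably generated modules with local endomorphism rings is isomorphic to a direct sum of some of them. This gives the decomposition.

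Each $\Pd U_j$ is compact and lies in $\Add T$, hence in $\add T$. Likewise $T\in\add\Pd U$ for a finite sum $U$ of the $U_j$.
\end{proof}

\section{Cyclic groups and noetherian categories}

\begin{dfn}
An object $N\in\calD(R)$ is \emph{presilting} if $\Hom(N,N[i])=0$ for all $i>0$. It is \emph{endo-noetherian} if $\Hom(Y,N)$ is a noetherian left $\End(N)$-module for all $Y\in\per R$.
\end{dfn}

It suffices to check the second condition for the modules $H^i(N)(x)$. In particular it is preserved by restriction to a subcategory of $R$.

\begin{lem}\label{cyclic}
Let $G=\langle t\rangle$ be cyclic, and let $N\in\calD(R/G)$ be bounded, pure projective and presilting. Assume one of the following:
\begin{enumerate}
\item[(a)] the order of $G$ is a prime $p$ that is nilpotent in $\k$;
\item[(b)] $G$ is infinite and $N$ is endo-noetherian;
\item[(c)] $G$ is infinite and $\Hom(N,\Phi N[1])=0$.
\end{enumerate}
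Then $\Add\Phi N=\Add N$, and $\Pu N$ is pure projective and presilting.
\end{lem}

\begin{proof}
Put $\ep:=t-1$, a natural endomorphism of $\Phi$. In case (a) it is nilpotent, because $\ep^p\in p\,\k G$.

\setcounter{clm}{0}
\begin{clm}
There are $s\colon N\to\Phi N$ and $r\colon\Phi N\to\Phi N$ such that $\pi s=1$ and $1=s\pi+\ep r$.
\end{clm}

Indeed, in case (a) we have exact sequences of complexes
\[
0\to Z\xrightarrow{\iota}\Phi N\xrightarrow{\pi}N\to0,\qquad
0\to N\to\Phi N\xrightarrow{\rho}Z\to0
\]
with $\ep=\iota\rho$. Since $\Hom(N,N[i])=0$ for $i=1,2$, the maps induced by $\rho$ and $\iota$ in
\begin{gather*}
\Hom(N,\Phi N[1])\to\Hom(N,Z[1])\to\Hom(N,\Phi N[1]),\\
\Hom(\Phi N,N[1])\to\Hom(Z,N[1])\to\Hom(\Phi N,N[1])
\end{gather*}
are all surjective. Both composites are nilpotent, so all these groups vanish. Therefore $\pi$ has a section $s$, and each morphism $\Phi N\to Z$ factors through $\rho$. As $1-s\pi$ factors through $\iota$, it factors through $\ep$.

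In the other cases there is a triangle
\begin{equation}\label{triangle}
\Phi N\xrightarrow{\ep}\Phi N\xrightarrow{\pi}N\xrightarrow{\omega}\Phi N[1],
\end{equation}
and we must show that $\omega=0$. This is clear in case (c). Assume (b). Since $\Hom(N,N[1])=0$, the action of $\ep$ on $\Hom(N,\Phi N[1])$ is surjective. Write $\omega=\ep^n\omega_n$ for each $n$. Then $\ep^{n+1}\omega_n=0$.

Let $f\colon Y\to N$ with $Y$ compact. By the Hilbert basis theorem the modules $H^i(\Phi N)(x)=H^i(N)(x)[t^{\pm1}]$ are noetherian over $\End(N)[t^{\pm1}]$. Hence so is $\Hom(Y,\Phi N[1])$, and on this module $\Ker\ep^{n+1}=\Ker\ep^n$ for some $n$. Thus $\omega f=\ep^n\omega_nf=0$. Since $N$ is pure projective, $\omega=0$.

By Claim 1 we have $N\in\Add\Phi N$. So $\Pu N$ and $\Phi N$ are pure projective by Lemma \ref{pure}.

\begin{clm}
$\Phi N\in\Add N$.
\end{clm}

Indeed, iterating the equality in Claim 1 gives
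\begin{equation}\label{iterate}
1=\sum_{j=0}^{n-1}\ep^js\pi r^j+\ep^nr^n\qquad(n\ge1).
\end{equation}
This settles case (a). Let $G$ be infinite and fix a compact object $Y$. Let $F(X)$ be the quotient of $\Hom(Y,X)$ by the morphisms that factor through $\add N$. The functor $F$ preserves direct sums. By \eqref{iterate}, $F(\Phi N)=\ep^nF(\Phi N)$ for all $n$. On the other hand, the split monomorphism $\Phi s$ and \eqref{untwist} give an embedding
\[
F(\Phi N)\hookrightarrow F(\Phi\Phi N)\cong F(\Phi N)[t^{\pm1}]
\]
under which $\ep$ becomes multiplication by $t-1$. No nonzero Laurent polynomial is divisible by all powers of $t-1$, so $F(\Phi N)=0$. Thus all morphisms from compact objects to $\Phi N$ factor through $\add N$. The claim follows because $\Phi N$ is pure projective.

Finally, Claim 2 gives $\Hom(\Pu N,\Pu N[i])\cong\Hom(\Phi N,N[i])=0$ for $i>0$.
\end{proof}

\begin{dfn}
A group is \emph{$\k$-polycyclic} if it has a finite subnormal series in which each factor is infinite cyclic or has prime order nilpotent in $\k$. It is \emph{locally $\k$-polycyclic} if all its finitely generated subgroups are $\k$-polycyclic.
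\end{dfn}

For $H\le G$ we regard $R/H$ as the subcategory of $R/G$ spanned by the morphisms with degree in $H$, and write $\Ind$ for induction along such inclusions.

\begin{prp}\label{poly}
Let $G$ be $\k$-polycyclic and let $T\in\per R/G$ be presilting. If $G$ is finite or $T$ is endo-noetherian, then $\Add\Phi T=\Add T$.
\end{prp}

\begin{proof}
Let $K\lhd H\le G$. The functor $R/K\to(R/H)\#(H/K)$, $x\mapsto x^{(1)}$, is fully faithful, and it is dense because $x^{(\al K)}\cong(\al x)^{(1)}$. Its composite with the covering functor onto $R/H$ of \cite[Proposition 5.8]{Asa11} is the inclusion. So, up to equivalences, restriction and induction along $R/K\subseteq R/H$ are the pullup and pushdown for an $H/K$-category.

Take a series $G=G_0\rhd\dots\rhd G_m=1$ as in the definition, and let $N_j$ be the restriction of $T$ to $R/G_j$. If $T$ is endo-noetherian, then so is each $N_j$. By Lemma \ref{cyclic} and induction, each $N_j$ is pure projective and presilting, and $\Add\Ind N_{j+1}=\Add N_j$. Hence $\Add\Pd N_m=\Add T$.
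\end{proof}

\begin{prp}\label{lift}
Let $G$ be locally $\k$-polycyclic and let $T\in\per R/G$ be presilting. Then $T$ is liftable in each of the following cases:
\begin{enumerate}
\item $G$ is locally finite;
\item $\per R$ is Krull--Schmidt and $T$ is endo-noetherian.
\end{enumerate}
\end{prp}

\begin{proof}
The complex $T$ is described by finitely many morphisms of $R/G$. Hence $T\cong\Ind T'$ for a finitely generated subgroup $H$ and some $T'\in\per R/H$. For $Y,Y'\in\per R/H$, deleting the components with degree outside $H$ gives a retraction
\[
\mathrm{pr}\colon\Hom(\Ind Y,\Ind Y')\to\Hom(Y,Y'),
\]
which commutes with composition by morphisms of $\per R/H$. Thus $T'$ is presilting. Each $\End(T')$-submodule $L$ of $\Hom(Y,T')$ satisfies $L=\mathrm{pr}(\End(T)L)$, so $T'$ is endo-noetherian if $T$ is. By Propositions \ref{poly} and \ref{criterion}, $T'$ is liftable for the action of $H$. Applying $\Ind$ shows that $T$ is liftable.
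\end{proof}

\begin{thm}\label{noetherian}
Let $G$ be locally $\k$-polycyclic and let $R$ be a $G$-category such that $\per R$ is Krull--Schmidt. Let $B$ be a small category such that either all $B(x,y)$ are noetherian over $B(y,y)$, or all $B(x,y)$ are noetherian over $B(x,x)$; for example, a left or right noetherian algebra. Then $B$ is derived equivalent to $R/G$ if and only if $B$ is obtained from $R$.
\end{thm}

\begin{proof}
We show that a tilting subcategory $\calT\simeq B$ for $R/G$ is liftable. In the first case each $T\in\calT$ is endo-noetherian, since $\thick\calT=\per R/G$. So Proposition \ref{lift} and Lemma \ref{objects} apply. The second case reduces to the first by the duality between $\per R$ and $\per R^{\mathrm{op}}$, which commutes with pushdowns under $(R/G)^{\mathrm{op}}\cong R^{\mathrm{op}}/G$.
\end{proof}

\section{The converse for arbitrary categories}

We now construct counterexamples to \eqref{C} for all groups not covered by Proposition \ref{lift}(1). Recall that $(A\#G)/G\simeq A$ for each $G$-graded category $A$ \cite[Proposition 5.6]{Asa11}.

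\begin{prp}\label{torsion}
If $G$ has a subgroup $H$ whose order is a prime $q$ that is not nilpotent in $\k$, then \eqref{C} fails for some $R$ and $B$.
\end{prp}

\begin{proof}
Choose an algebraically closed field $k$ that is a $\k$-algebra and in which $q\ne0$. Let $C$ be the path algebra of $1\to2\to3$ over $k$. Grade $A:=C\otimes_kkH\cong C^q$ by $H\subseteq G$, and set $R:=A\#G$. The algebra $C/\rad^2C$ is tilted of type $A_3$, so $B:=C^{q-1}\times C/\rad^2C$ is derived equivalent to $A$.

The category $R$ is equivalent to a disjoint union of copies of $C$. The pushdown of any object of $\per R$ therefore has the form $U\otimes_kkH$ with $U\in\per C$, and its endomorphism algebra is $\End(U)^q$. So in an algebra obtained from $R$ the number of non-hereditary blocks is divisible by $q$. But $B$ has exactly one such block.
\end{proof}

\begin{prp}\label{curve}
If $G$ is not locally finite, then \eqref{C} fails for some $R$ and $B$.
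\end{prp}

\begin{proof}
Choose a finite set $S\subseteq G$ that contains $1$ and generates an infinite subgroup. Let $k$ be an algebraically closed field that is a $\k$-algebra. Take distinct $a_s\in k$ $(s\in S)$ and distinct $\la_1,\dots,\la_4\in k$, and set
\[
l_i:=y-\la_i\prod_{s\in S}(x-a_s),\qquad
\La:=k[x,y]/(l_1l_2l_3l_4),\qquad
\tilde\La:=\prod_{i=1}^4\La/(l_i).
\]
Then $\La$ is a reduced Gorenstein ring of dimension one, with normalization $\tilde\La=k[x]^4$ and total quotient ring $Q=k(x)^4$. Its singular points are the ideals $\m_s:=(x-a_s,y)$, and each of them contains all four minimal primes. Let $e_1,\dots,e_4$ be the primitive idempotents of $Q$, and put $e':=e_1+e_2$ and $e'':=e_3+e_4$.

\emph{Definition of $R$}: Put $\La_s:=\tilde\La\cap\La_{\m_s}\subseteq Q$. This module agrees with $\La$ locally at $\m_s$, and with $\tilde\La$ at all other maximal ideals. Let $\calA$ be the category with object set $S$ and
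\[
\calA(s,u):=\Hom_\La(\La_s,\La_u)=\{q\in Q\mid q\La_s\subseteq\La_u\}.
\]
If $s\ne u$, then at each maximal ideal one of $\La_s,\La_u$ agrees with $\tilde\La$. So $\calA(s,u)$ is a $\tilde\La$-module and equals $e'\calA(s,u)\oplus e''\calA(s,u)$. Give these two summands the degrees $1$ and $us^{-1}$, and give $\calA(s,s)$ the degree $1$. This is a $G$-grading, and we set $R:=\calA\#G$.

\emph{Definition of $B$}: For finitely generated $\La$-modules the condition $M\in\add M'$ is local, because it says that composition
$\Hom(M',M)\otimes\Hom(M,M')\to\End(M)$ is surjective. Since $|S|\ge2$, we get
\[
\prj\calA\simeq\add\{\La_s\mid s\in S\}=\add(\La\oplus\tilde\La).
\]
Let $d:=(0,e_1,\dots,e_4)\colon\La^5\to\tilde\La$. It is surjective with kernel $X:=\La\oplus\bigoplus_il_i\La$. Set $B:=\End_\La(X)$. Both $\calA$ and $B$ have center $\La$, since $\La\oplus\tilde\La$ and $X$ are generators.

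\setcounter{clm}{0}
\begin{clm}
$B$ is derived equivalent to $\calA\simeq R/G$.
\end{clm}

This is an instance of a theorem of Hu and Xi \cite{HX}, and is checked as follows. The complex $T:=(\La^5\xrightarrow{d}\tilde\La)$ generates $\Kb(\add(\La\oplus\tilde\La))$ as a thick subcategory. The surjectivity of $d$ gives $\Hom(T,T[\pm1])=0$, and shows that restriction $\End(T)\to\End_\La(X)$ is injective. The restriction is surjective because $\Ext^1_\La(\tilde\La,\La)=0$.

Suppose now that $\add\Pd E\simeq\add X$ for a $G$-stable tilting subcategory $E$. Take $0\ne U\in E$ and put $C:=\End(\Pd U)$. This is a $\La$-algebra, as $R$ is $\La$-linear.

\begin{clm}
$C$ is torsion-free over $\La$. If $f\in C_{\m_s}$ is a nonzero idempotent, then at least three of the elements $fe_i\in C\otimes_\La Q$ are nonzero.
\end{clm}

Indeed, this holds for $\End_\La(X')$ whenever $X'\in\add X$. For by the Krull--Schmidt theorem $fX'_{\m_s}$ is a direct sum of copies of the cyclic modules $\La_{\m_s}$ and $l_i\La_{\m_s}$, and each of these is supported on at least three components. The assertion is unaffected by twisting with a ring automorphism of $\La$.

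Let $T'\in\add\Pd E$ correspond to $X$. It remains to show that the structure map $\vartheta\colon\La\to Z(\End T')\cong\La$ is bijective. A central element $z$ of $\End T'$ extends to a natural endomorphism $\zeta$ of the identity of $\per\calA\simeq\Kb(\add T')$ that commutes with the shift. On $\calA$ it is given by some $\la\in\La$. Then $\zeta-\la$ vanishes on generators, so it is nilpotent on every object. Since $\La$ is reduced, $z=\vartheta(\la)$. Thus $\vartheta$ is surjective, and it is bijective because $\La$ is noetherian. This proves the claim.

By the definition of the smash product we have
\[
R(s^{(\al)},u^{(\be)})\otimes_\La Q=\de_{\al,\be}\,e'Q\oplus\de_{\al s,\be u}\,e''Q,
\]
where $\de$ is the Kronecker delta. Hence for $\ga\in G$ the identity functor of $R\otimes_\La Q$ has idempotent endomorphisms $e'_\ga$ and $e''_\ga$, given on $u^{(\be)}$ by $\de_{\ga,\be}e'$ and $\de_{\ga,\be u}e''$. They are pairwise orthogonal. The sum $e'_\ga+e''_{\ga s}$ is already defined on $R\otimes_\La\La_{\m_s}$: on $s^{(\be)}$ it is $0$ or $1$, and all other objects have endomorphism ring $\tilde\La_{\m_s}$.

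Evaluating at $U$ and pushing down, we obtain idempotents $e'_\ga,e''_\ga$ of $C\otimes_\La Q\ne0$. Almost all of them are zero, their sum is $1$, and $e'_\ga+e''_{\ga s}\in C_{\m_s}$. By Claim 2,
\[
e'_\ga\ne0\iff e''_{\ga s}\ne0\qquad(\ga\in G,\ s\in S).
\]
Since $1\in S$, the set $F:=\{\ga\mid e'_\ga\ne0\}$ is finite and nonempty, and $Fs=F$ for all $s\in S$. This is impossible because $S$ generates an infinite group.
\end{proof}

\begin{thm}\label{classification}
The following conditions on $G$ and $\k$ are equivalent.
\begin{enumerate}
\item For every $G$-category $R$, all tilting subcategories for $R/G$ are liftable.
\item For every $G$-category $R$, the small categories derived equivalent to $R/G$ are exactly those obtained from $R$.
\item $G$ is trivial, or $G$ is a locally finite $p$-group for a prime $p$ that is nilpotent in $\k$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) follows from the Rickard--Keller theorem and \cite[Theorem 4.7]{Asa11}.

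(2) $\Rightarrow$ (3). By Propositions \ref{torsion} and \ref{curve}, $G$ is locally finite and each prime that is the order of an element is nilpotent in $\k$. As $\k\ne0$, at most one prime is nilpotent in $\k$.

(3) $\Rightarrow$ (1). Such a group is locally $\k$-polycyclic. Apply Proposition \ref{lift}(1) and Lemma \ref{objects}.
\end{proof}

\section{Algebras of subexponential growth}

From now on $\k$ is a field. An algebra has \emph{subexponential growth} if $(\dim V^n)^{1/n}\to1$ for each finite-dimensional subspace $V$ containing $1$. We shall replace the chain condition of section 2 by a count of lengths.

\begin{dfn}
A \emph{length function} on an algebra $\Ga$ (cf.\ \cite{NR}) assigns a value $\ell(M)\in[0,\infty]$ to each left $\Ga$-module $M$, so that $\ell(\Ga)=1$, $\ell$ is additive on short exact sequences, and $\ell(M)$ is the supremum of the values on finitely generated submodules.

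We call an algebra $C$ \emph{measurable} if there are an algebra homomorphism $C\to\Ga$ and a length function $\ell$ on $\Ga$ such that $\ell(\Ga\otimes_CM)>0$ for every left $C$-module $M$ containing a copy of $C$.
\end{dfn}

The second half of the next proof uses the familiar rank function defined by F{\o}lner subspaces; see Elek \cite{El}.

\begin{lem}\label{measurable}
Prime left Goldie algebras and nonzero algebras of subexponential growth are measurable.
\end{lem}

\begin{proof}
In the first case let $\Ga$ be the simple artinian quotient ring, which is flat as a right module, and let $\ell$ be the normalized composition length.

Let $C\neq0$ have subexponential growth. Consider the directed set of pairs $j=(V,\de)$, where $V\ni1$ is a finite-dimensional subspace and $\de>0$. For each $j$ some power $W_j$ of $V$ satisfies $\dim W_jV\le(1+\de)\dim W_j$. Fix an ultrafilter containing all tails of this directed set, and write operators on $W_j$ on the right. The limit of the ranks divided by $\dim W_j$ is a Sylvester matrix rank function $\rk$ on $\prod_j\End_\k(W_j)$. Let $\Ga$ be the quotient by the ideal of elements of rank zero. It is von Neumann regular. On a regular ring each Sylvester rank function comes from a length function $\ell$, in the sense that $\ell(\Ga^ru)=\rk(u)$ for every matrix $u$ with $r$ rows (Virili; see \cite[sections 3 and 4]{Li}).

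For $c\in C$, compose right multiplication by $c$ with a fixed projection $C\to W_j$. If $c\in V$, this operator on $W_j$ agrees with right multiplication on a subspace of codimension at most $\de\dim W_j$. We thus get an algebra homomorphism $C\to\Ga$ such that
\[
\ell(\Ga^ru)=\lim_j\dim(W_j^ru)/\dim W_j
\]
for each matrix $u$ over $C$ with $r$ rows; here $W_j^r$ is the space of rows with entries in $W_j$.

Let $M=F/K$ with $F$ free, and let $v\in F$ have zero annihilator modulo $K$. For $u_1,\dots,u_r\in K$ the sum $W_jv+\sum_iW_ju_i$ has dimension $\dim W_j+\dim\sum_iW_ju_i$. Hence in $\Ga\otimes_CF$ we have
\[
\ell\Bigl(\Ga v+\sum_i\Ga u_i\Bigr)=1+\ell\Bigl(\sum_i\Ga u_i\Bigr).
\]
So the left ideal $\{\ga\mid\ga v\in\sum_i\Ga u_i\}$ has length zero. The directed union of these ideals is the annihilator of $1\otimes v$ in $\Ga\otimes_CM$. Therefore $\ell(\Ga\otimes_CM)\ge1$.
\end{proof}

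Given a length function $\ell$ on $\Ga$, let $a$ and $t$ be central variables. Let $\calS$ be the Serre subcategory of left $\Ga[a^{\pm1},t^{\pm1}]$-modules generated by the modules $V[t^{\pm1}]$, where $V$ is a $\Ga[a^{\pm1}]$-module with $\ell(V)<\infty$. Lengths are always taken over $\Ga$.

\begin{lem}\label{chi}
Let $W\in\calS$, and let $\eta$ be $t-1$ or $at-1$, acting on $W$. Then $\Ker\eta$ and $\Cok\eta$ have finite length, and
\[
\chi(W):=\ell(\Cok\eta)-\ell(\Ker\eta)
\]
does not depend on the choice of $\eta$. The function $\chi$ is additive and nonnegative on $\calS$.
\end{lem}

\begin{proof}
Each object of $\calS$ has a finite filtration whose factors are subquotients of modules $V[t^{\pm1}]$. By the snake lemma it suffices to treat submodules $W\subseteq V[t^{\pm1}]$, and to show that $\chi$ is monotone on them.

Let $W_{[i,j]}$ consist of the elements of $W$ involving only $t^i,\dots,t^j$. Multiplication by $\eta$ keeps the lowest exponent and raises the highest by one. So it is injective, and $\eta W\cap W_{[-j,j]}=\eta W_{[-j,j-1]}$. Hence
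\[
\ell(W/\eta W)=\sup_j\bigl(\ell(W_{[-j,j]})-\ell(W_{[-j,j-1]})\bigr)=\sup_j\ell(V_j),
\]
where $V_j\subseteq V$ consists of the coefficients of $t^j$ in elements of $W_{[-j,j]}$. The last expression is finite, independent of $\eta$, and monotone in $W$.
\end{proof}

\begin{prp}\label{vanishing}
Let $A$ be a $\bbZ$-graded algebra and $T$ a tilting complex over $A$. If all prime factor algebras of $B:=\End(T)$ are measurable, then $\Hom(T,\Phi T[i])=0$ for all $i>0$.
\end{prp}

\begin{proof}
Write $\bbZ=\langle t\rangle$ and $\ep:=t-1$. By \eqref{Phi}, $\Phi T$ is the twist of $T[t^{\pm1}]$ by the automorphism $f\mapsto ft^{\deg f}$ of $A[t^{\pm1}]$. So both are tilting complexes over $A[t^{\pm1}]$ with endomorphism algebra $B[t^{\pm1}]$. Suppose that the assertion fails, and let $n>0$ be the largest integer such that
\[
N:=\Hom_A(T,\Phi T[n])=\Hom_{A[t^{\pm1}]}(T[t^{\pm1}],\Phi T[n])\ne0.
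\]
On either side the $B[t^{\pm1}]$-bimodule $N$ is the last nonzero cohomology of a perfect complex. Hence it is finitely generated on both sides.

\setcounter{clm}{0}
\begin{clm}
There are a homomorphism $B\to\Ga$ and a length function $\ell$ on $\Ga$ with $0<\ell(\Ga\otimes_BN)<\infty$.
\end{clm}

Indeed, let $\bar N$ be a simple quotient bimodule of $N$. Its left annihilator $\mathfrak p$ in $B$ is a prime ideal. Acting on $m$ generators of $\bar N$ as a right module gives an embedding $B/\mathfrak p\to\bar N^m$ of left modules. Since $B/\mathfrak p$ is measurable, we obtain $\Ga$ and $\ell$ with $\ell(\Ga\otimes_BN)\ge\ell(\Ga\otimes_B\bar N)>0$.

The triangle \eqref{triangle} for $T$ shows that $N=\ep N$. Let $N_0$ be a finitely generated left $B$-submodule with $N=\k[t^{\pm1}]N_0$. Then $t^dN_0\subseteq\ep\k[\ep]N_0$ for some $d\ge0$. As $t^d\equiv1$ modulo $\ep$, we get $N_0\subseteq\sum_{j=1}^e\ep^jN_0$ for some $e$. Thus $V:=\sum_{j=0}^{e-1}\ep^jN_0$ satisfies $V\subseteq\ep V$, and each finitely generated left $B$-submodule of $N$ lies in some $t^{-i}\ep^jV$. So $\ell(\Ga\otimes_BN)$ is at most the number of generators of $V$. This proves the claim.

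Let $\calE$ be the derived category of $\Ga[a^{\pm1}]$-$A$-bimodules. By \cite{Ric2} we may take $T$ to be a two-sided tilting complex. Then $-\Lten_BT$ is an equivalence from the derived category of $\Ga[a^{\pm1}]$-$B$-bimodules to $\calE$. We give $\calE$ the image of the standard t-structure. Its cohomology functors are $h^i:=\Hom_A(T,-[i])$.

Call a bounded object $M\in\calE$ \emph{finite} (resp.\ \emph{null}) if all $H^i(M)$ have finite (resp.\ zero) length. Since $\thick T=\thick A$, we may use $h^i$ instead of $H^i$ in this definition. In particular truncations of finite objects are finite. If $M$ is finite, then $H^i(\Phi M)=H^i(M)[t^{\pm1}]\in\calS$, and hence $h^i(\Phi M)\in\calS$.

\begin{clm}
$\chi(h^i\Phi M)=\ell(h^iM)$ for all finite $M$ and all $i$.
\end{clm}

Indeed, first let $M$ lie in the heart, and consider the long exact sequence
\[
\cdots\to h^{i-1}M\to h^i\Phi M\xrightarrow{\ep}h^i\Phi M\to h^iM\to\cdots.
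\]
For $i\ne0$ the map $\ep$ is surjective. Since $\chi\ge0$, its kernel has length zero and $\chi(h^i\Phi M)=0$. For $i=0$ the map $\ep$ is injective, and the case $i=1$ shows that its cokernel has length $\ell(h^0M)$. The general case follows by induction using truncation triangles, because $\chi$ is additive and vanishes on all subquotients of a module on which it vanishes.

Let $\Theta$ be the automorphism of $\calE$ that replaces the action of each homogeneous $f\in A$ by that of $a^{\deg f}f$. It does not change underlying complexes of $\Ga$-modules, so $\Theta^{\pm1}$ preserves finite objects and null objects.

\begin{clm}
$\ell(h^i\Theta^{-1}M)=\ell(h^iM)$ for all finite $M$ and all $i$.
\end{clm}

Indeed, $mt^j\mapsto a^{-j}mt^j$ is an isomorphism $\Phi M\to\Phi\Theta^{-1}M$ in $\calE$, under which $at-1$ corresponds to $t-1$. Apply Lemma \ref{chi} and Claim 2.

Now put $M_0:=\Ga[a^{\pm1}]\Lten_BT$, an object of the heart. With $t$ renamed as $a$ we have $\Theta M_0\cong\Ga\Lten_B\Phi T$, and therefore
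\[
\RHom_A(T,\Theta M_0)\cong\Ga\Lten_B\RHom_A(T,\Phi T).
\]
So $h^i\Theta M_0=0$ for $i>n$, and $h^n\Theta M_0\cong\Ga\otimes_BN$. Truncation gives a morphism $g\colon\Theta M_0\to M_1[-n]$ such that $M_1$ lies in the heart and $h^n(g)$ is an isomorphism. By Claim 1, $M_1$ is finite.

The morphism $\Theta^{-1}g$ starts in the heart, so it factors through
$Z:=\tau^{\le0}(\Theta^{-1}M_1[-n])$.
Since $n>0$, Claim 3 shows that $Z$ is null. Thus $g$ factors through the null object $\Theta Z$. Hence $\ell(\Ga\otimes_BN)=0$, contrary to Claim 1.
\end{proof}

\begin{thm}\label{growth}
Let $G$ be a finitely generated abelian group with no element of prime order different from $\operatorname{char}\k$. Let $A$ be a $G$-graded algebra that is PI or has subexponential growth, and set $R:=A\#G$. Assume that $\per R$ is Krull--Schmidt; this holds if all homogeneous components of $A$ are finite-dimensional. Then all tilting subcategories for $R/G\simeq A$ are liftable. In particular \eqref{C} holds for every small category $B$.
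\end{thm}

\begin{proof}
Each object of a tilting subcategory $\calT$ is a summand of a tilting complex $T\in\add\calT$. By Lemma \ref{objects} and Proposition \ref{criterion} it suffices to prove $\Add\Phi T=\Add T$.

The algebra $\End(T)$ is a subquotient of a matrix algebra over $A$, so it is PI or has subexponential growth. Its prime factor algebras are measurable by Lemma \ref{measurable}, since prime PI rings are Goldie by Posner's theorem.

Write $G=G_0\times G_1\times\dots\times G_r$ with $G_0$ finite and $G_j\cong\bbZ$ for $j\ge1$. By \eqref{Phi} we have $\Phi\cong\Phi_0\cdots\Phi_r$, where $\Phi_j$ belongs to the induced $G_j$-grading. Now $\Add\Phi_jT=\Add T$ for all $j$. This follows from Proposition \ref{poly} for $j=0$, and from Proposition \ref{vanishing} and Lemma \ref{cyclic}(c) for $j\ge1$. Since the $\Phi_j$ preserve direct sums, the assertion follows.
\end{proof}

\begin{cor}\label{transfer}
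Let $A=\bigoplus_{n\ge0}A_n$ be a graded algebra with finite-dimensional components and $\limsup_n(\dim A_n)^{1/n}\le1$. Then each algebra derived equivalent to the ungraded algebra $A$ is Morita equivalent to the endomorphism algebra of a tilting complex of graded $A$-modules.\hfill\qed
\end{cor}

By Stephenson and Zhang \cite{SZ}, the growth condition is automatic if $A$ is left or right noetherian.

\begin{rmk}
(1) In Proposition \ref{torsion} the category $\per R$ is Krull--Schmidt, and the algebras are noetherian and PI. Hence the torsion condition in Theorem \ref{growth} is necessary. The same example shows that a locally nilpotent group satisfies the conclusion of Theorem \ref{noetherian} for all $R$ only if it is locally $\k$-polycyclic.

(2) In Proposition \ref{curve} the action is free and locally bounded, and the algebras are finite modules over $\La$. So the Krull--Schmidt assumption cannot be removed from Theorem \ref{noetherian} or Theorem \ref{growth}, even for $G=\bbZ$.
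\end{rmk}

\section{An example of exponential growth}

We finally show that the bound $1$ in Corollary \ref{transfer} is optimal. The example also shows that Theorem \ref{noetherian} fails without the assumption on $B$.

\begin{thm}\label{exponential}
For each real number $\theta>1$ there are a graded algebra $A=\bigoplus_{n\ge0}A_n$ with $A_0=\k$ and $\dim A_n\le\theta^n$, and an algebra $B$ that is derived equivalent to $A$ but is not obtained from $A\#\bbZ$.
\end{thm}

\begin{proof}
\emph{Definition of $A$}: Let $W$ be an infinite-dimensional vector space and $F:=\End_\k(W)^{\mathrm{op}}$. Let $\si$ be the shift automorphism of the product $F^{\bbZ}$. Then $1-\si$ is surjective with kernel the diagonal $F$. Since $W^{(\bbZ)}\cong W$, the right $F$-module $F^\bbZ$ is free on one element $w$.

Let $\La$ be the smallest subalgebra of $F^\bbZ$ that contains $w$ and is closed under $\si^{\pm1}$, under the linear map $wc\mapsto c$ $(c\in F)$, and under a fixed linear section of $1-\si$. It has a countable basis $\la_1,\la_2,\dots$. Put $C:=\La\cap F$. Then $\La=wC$ is free over $C$, and we have an exact sequence of right $C$-modules
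\begin{equation}\label{shift}
0\to C\to\La\xrightarrow{1-\si}\La\to0.
\end{equation}
Choose positive integers $n_j$ with $\theta^{-1}+2\sum_j\theta^{-n_j}\le1$. In the skew polynomial ring over $\La$ with $\la x=x\si(\la)$ and $\deg x=1$, let $A$ be the subalgebra generated by $x$ and all $x^{n_j}\la_j$ and $\la_jx^{n_j}$. Then $A_0=\k$, and for $n>0$ we have $\dim A_n\le\dim A_{n-1}+2\sum_j\dim A_{n-n_j}$. By induction $\dim A_n\le\theta^n$.

\emph{Definition of $B$}: The map $A\to\La$, $x^n\mu\mapsto\mu$, is surjective. Its kernel is $(1-x)A$, since $\sum_{n\le m}\mu_n=0$ implies $\sum_nx^n\mu_n=\sum_n(1-x^{m-n})x^n\mu_n$. Thus $\Delta:=A/(1-x)A$ is identified with $\La$, on which $x$ acts as $\si$. In the same way $\mu x^n\mapsto\mu$ identifies $A/A(1-x)$ with $\La$. The resolution $0\to A\xrightarrow{1-x}A\to\Delta\to0$ and \eqref{shift} now give
\[
\End(\Delta)=C,\quad\Ext^1(\Delta,\Delta)=0,\quad\Hom(\Delta,A)=0,\quad\Ext^1(\Delta,A)=\La.
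\]
An element $c\in C$ lifts to the resolution as left multiplication by $cx^n\in A$ for large $n$. So it acts on $\Ext^1(\Delta,A)=\La$ by right multiplication.

Following Bongartz \cite{Bo}, take the extension $0\to A\to X\to\Delta\to0$ with class $w$. The connecting map $\End(\Delta)\to\Ext^1(\Delta,A)$ is $c\mapsto wc$, which is bijective. Hence $\Ext^1(\Delta,T)=0$ for $T:=X\oplus\Delta$. As $\Ext^1(X,T)$ is a quotient of this group, $\Ext^1(T,T)=0$. Moreover $T$ is perfect of projective dimension at most one, and $A\in\thick T$. So $B:=\End(T)$ is derived equivalent to $A$.

\setcounter{clm}{0}
\begin{clm}
$B$ is not Morita equivalent to $A$.
\end{clm}

Indeed, \eqref{shift} splits and gives $C\cong C\oplus C$ as right modules. Therefore $0\ne\Delta\cong\Delta\oplus\Delta$ in $\add T\simeq\prj B$. On the other hand, let $L\cong L\oplus L$ in $\prj A$. Then the finite-dimensional space $L/LA_{>0}$ is zero, and so $L=\bigcap_nL(A_{>0})^n=0$.

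\begin{clm}
Every category obtained from $A\#\bbZ$ is Morita equivalent to $A$.
\end{clm}

Indeed, let $E$ be a $\bbZ$-stable tilting subcategory. Represent nonzero objects $U,V\in E$ by minimal complexes of graded free $A$-modules. Let $U^i$ be the first nonzero term of $U$, and $V^j$ the last nonzero term of $V$. For a suitable grading shift $\al$ there is a map $U^i\to{}^\al V^j$ that is nonzero modulo $A_{>0}$. It defines a morphism $U\to{}^\al V[j-i]$, which is not null-homotopic by minimality. Hence $i=j$. So the objects of $E$ are graded free modules placed in one common degree, and $\add\Pd E\simeq\prj A$.

The two claims prove the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Asa11} H.~Asashiba, \emph{A generalization of Gabriel's Galois covering functors and derived equivalences}, J. Algebra \textbf{334} (2011), 109--149; arXiv:0807.4706.
\bibitem{Asa13} H.~Asashiba, \emph{Gluing derived equivalences together}, Adv. Math. \textbf{235} (2013), 134--160.
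\bibitem{AP} H.~Asashiba and S.~Pan, \emph{Characterizations of standard derived equivalences of diagrams of dg categories and their gluings}, arXiv:2201.10760.
\bibitem{Bo} K.~Bongartz, \emph{Tilted algebras}, Lecture Notes in Math. \textbf{903}, Springer, 1981, 26--38.
\bibitem{CCR} J.~Chen, X.-W.~Chen and S.~Ruan, \emph{The dual actions, equivariant autoequivalences and stable tilting objects}, arXiv:1708.08222.
\bibitem{El} G.~Elek, \emph{The amenability of affine algebras}, J. Algebra \textbf{264} (2003), 469--478.
\bibitem{HX} W.~Hu and C.~C.~Xi, \emph{$\mathcal D$-split sequences and derived equivalences}, Adv. Math. \textbf{227} (2011), 292--318.
\bibitem{HS} B.~Huisgen-Zimmermann and M.~Saor\'{\i}n, \emph{Geometry of chain complexes and outer automorphisms under derived equivalence}, Trans. Amer. Math. Soc. \textbf{353} (2001), 4757--4777.
\bibitem{Ke} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.
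\bibitem{KKKMM} Y.~Kimura, R.~Koshio, Y.~Kozakai, H.~Minamoto and Y.~Mizuno, \emph{$\tau$-tilting theory and silting theory of skew group algebra extensions}, arXiv:2407.06711.
\bibitem{LM} P.~Le~Meur, \emph{On Galois coverings and tilting modules}, arXiv:math/0609647.
\bibitem{Li} H.~Li, \emph{Bivariant and extended Sylvester rank functions}, J. Lond. Math. Soc. (2) \textbf{103} (2021), 222--249; arXiv:1901.07158.
\bibitem{Ne} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 547--566.
\bibitem{NR} D.~G.~Northcott and M.~Reufel, \emph{A generalization of the concept of length}, Quart. J. Math. Oxford (2) \textbf{16} (1965), 297--321.
\bibitem{PPW} C.~Paquette, D.~Prasad and D.~Wehlau, \emph{Galois coverings, $\tau$-rigidity and mutations}, arXiv:2410.21592.
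\bibitem{Ric1} J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. (2) \textbf{39} (1989), 436--456.
\bibitem{Ric2} J.~Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. (2) \textbf{43} (1991), 37--48.
\bibitem{Ro} R.~Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu \textbf{10} (2011), 713--751.
\bibitem{SZ} D.~R.~Stephenson and J.~J.~Zhang, \emph{Growth of graded noetherian rings}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1593--1605.
\bibitem{Wa} R.~B.~Warfield, Jr., \emph{A Krull--Schmidt theorem for infinite sums of modules}, Proc. Amer. Math. Soc. \textbf{22} (1969), 460--465.
\end{thebibliography}

\end{document}
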